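\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf Optimal Cost of Approximate Controllability in Heat Equations with Potentials and Other Parabolic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the order of the cost of approximate controllability for the heat equation with a bounded potential and a bounded drift that depend on space and time. \cite{fcz} showed that, in the presence of a potential, a target in $H^2\cap H^1_0$ can be reached within $\eps$ at the cost $\exp(C/\eps)$, and that the optimal cost without a potential is $\exp(C/\sqrt\eps)$. We close this gap: the Tikhonov-regularized control attains $\exp(C/\sqrt\eps)$ uniformly over bounded coefficients. For targets of Sobolev smoothness $s\le2$, the logarithm of the cost is of exact order $\eps^{-1/s}$ for every choice of coefficients. Beyond $s=2$ the rate saturates, and over coefficients of smoothness $r$ the optimal exponent is $1/\min\{s,r+2\}$. The upper bound extends to semilinear equations with Lipschitz nonlinearities. We also obtain the exact order of the modulus of stability for recovering an initial state from local observations.
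\end{abstract}

\noindent{\bf MSC:} 93B05, 93B07, 35K10, 35R25

\section{Introduction}
This paper finds how large a control must be to bring the solution of a parabolic equation with non-smooth, time-dependent coefficients close to a given state. The leading example is the heat equation in a bounded domain $\Omega\subset\R^d$, controlled from an open set $\omega\subset\Omega$,
\begin{equation}\label{eq:model}
\partial_ty-\Delta y+B\cdot\nabla y+ay=v\one_\omega\ \text{ in }\Omega\times(0,T),\qquad y|_{\partial\Omega}=0,\qquad y(0)=0,
\end{equation}
where the potential $a(x,t)$ and the drift $B(x,t)$ are bounded and measurable. The final states $y(T)$ are dense in $L^2(\Omega)$, but the map $v\mapsto y(T)$ is compact. Reaching a target $y_1$ is therefore an ill-posed problem, and the smallest norm of a control with $\|y(T)-y_1\|\le\eps$ typically diverges as $\eps\to0$. This norm is the \textit{cost of approximate controllability}.

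\cite{fcz} proved two estimates of the cost for targets in $H^2\cap H^1_0$ and $B=0$. It is at most $\exp(C/\eps)$ for every bounded potential, and it is at most $\exp(C/\sqrt\eps)$ when $a=0$, in which case the exponent is sharp. To the best of our knowledge, the correct exponent for a bounded time-dependent potential has remained unknown. Such potentials cannot be avoided in nonlinear problems. There $a$ and $B$ are functions of the unknown solution, so one needs estimates that involve nothing but their supremum norms.

We show that the correct bound is $\exp(C/\sqrt\eps)$. To see where the square root comes from, suppose first that $a=0$ and $B=0$. Discard the frequencies of $y_1$ above $\mu$, which gives an error of order $\mu^{-2}$. Solving the heat equation backward for a time $\tau$ amplifies what remains by at most $e^{\mu^2\tau}$, and steering the state onto this trajectory in time $\tau$ costs a further factor $e^{C/\tau}$. The choice $\tau=1/\mu$ gives
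\begin{equation*}
\text{error}\lesssim\mu^{-2},\qquad\text{cost}\lesssim e^{C\mu}.
\end{equation*}
A time-dependent potential mixes the frequencies. An energy estimate controls the mixing to the accuracy $\mu^{-2}$ only for a time of order $\mu^{-2}$, and this leads to the cost $e^{C\mu^2}$.

We keep the long time interval $1/\mu$ by means of an inequality of logarithmic convexity type. Every solution of the adjoint equation satisfies
\begin{equation}\label{eq:intro}
\|\varphi(t)\|\le2e^{-\mu^2t}\left(\|\varphi(0)\|+e^{3\mu/2}\|\varphi(1/\mu)\|\right),\qquad0\le t\le1/\mu,
\end{equation}
for large $\mu$. We test the adjoint equation against a Galerkin approximation of the backward trajectory. Because of the factor $e^{-\mu^2t}$, the residual of this approximation contributes only $O(\mu^{-2})$ to the error, and the rest is absorbed by the cost. The resulting control is the usual Tikhonov-regularized, or penalized, one.

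We complement this with two lower bounds. The first holds for \textit{every} equation, even with a bounded measurable diffusion matrix, and shows that no choice of coefficients makes the worst target of smoothness $s$ cheaper than $\exp(c\eps^{-1/s})$. The second holds for \textit{every} smooth target that does not vanish outside $\omega$, and shows that bounded potentials can raise its cost to $\exp(c/\sqrt\eps)$. The exponent $1/2$ is thus forced separately by the regularity of the target and by the roughness of the potential.

\paragraph*{Contribution and related literature.} The closest results are those of \cite{fcz} and \cite{phung2004}. The latter obtains the cost $\exp(C/\eps)$ for the larger class of targets $H^1_0$, which is the case $s=1$, $B=0$ of our upper bound. Our contribution is the upper bound for smoother targets, the matching lower bound for all coefficients, and the exact point of saturation. As in these two papers, we combine duality with an observability inequality on a short time interval. Such inequalities originate in \cite{lr} and \cite{fi}. The version that we need is due to \cite{dfgz}, who build on \cite{iy}, and it is the only result from control theory that we use without proof.

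For autonomous equations, \cite{miller2006} gives explicit rates for the heat semigroup, and \cite{ll} treat hypoelliptic operators. \cite{bcmo} estimate the cost in the presence of gradient terms and dynamic boundary conditions. Approximate controllability of semilinear equations is due to \cite{fpz}, see also \cite{zuazua1999} for nonlinearities involving the gradient and \cite{phung2005} for the cost in one space dimension.

Exponential lower bounds for coefficients of low regularity are obtained in \cite{krs} by iterating a small gain in smoothness. We use a different argument, which yields the exponent of the upper bound. It combines the trace formula for the contraction of volumes, see \cite{cf}, with the off-diagonal estimate of \cite{gaffney} and \cite{davies}. Off-diagonal decay is also behind the lower bound for fast null controls in \cite{miller2004}. The idea of Eq.~\ref{eq:intro}, a convex weight in time, comes from the theory of backward uniqueness of \cite{lm} and \cite{an}.

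Section~\ref{sec:cost} defines the cost and the two senses in which an estimate can be optimal. Section~\ref{sec:heat} states the results for Eq.~\ref{eq:model}. Section~\ref{sec:other} turns to semilinear equations and to the recovery of initial states, and Section~\ref{sec:conclusion} summarizes. All proofs are in the Appendix.

\paragraph{Notation.} We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(\Omega)$ or of $L^2(\omega\times(0,T))$, and $\|\cdot\|_\infty$ for the essential supremum. Let $A=-\Delta$ be the Dirichlet Laplacian, with eigenvalues $0<\lambda_1\le\lambda_2\le\dots$. For $s\ge0$, let $H_s$ be the domain of $A^{s/2}$ with the norm $\|u\|_s=\|A^{s/2}u\|$, and let $H_{-s}$ be its dual. Then $H_1=H^1_0(\Omega)$ with $\|u\|_1=\|\nabla u\|$, and $H_2=H^2(\Omega)\cap H^1_0(\Omega)$ with $\|u\|_2=\|\Delta u\|$. We put $H_\infty=\bigcap_sH_s$ and $P(t)u=B(\cdot,t)\cdot\nabla u+a(\cdot,t)u$. The symbols $\wedge$ and $\vee$ stand for the minimum and the maximum, and $c,C$ for positive constants that may change from line to line.

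\section{The cost of approximate controllability}\label{sec:cost}
For a target $y_1\in L^2(\Omega)$ and $\eps>0$, the cost is
\begin{equation*}
\Cc(y_1,\eps)=\inf\left\{\|v\|:\;\|y(T)-y_1\|\le\eps\right\},
\end{equation*}
with $\inf\emptyset=\infty$. No bound is uniform over the unit ball of $L^2(\Omega)$, so we restrict the smoothness of the target and put
\begin{equation*}
\Cc_s(\eps)=\sup_{\|y_1\|_s\le1}\Cc(y_1,\eps),\qquad s>0.
\end{equation*}
Both quantities depend on the coefficients of the equation. We look for upper bounds of the form $\log\Cc_s(\eps)\le C\eps^{-1/\beta}$ that are \textit{uniform} over a class of coefficients.

Such a bound is \textit{optimal for the class} if the supremum of $\log\Cc_s(\eps)$ over the class is at least $c\eps^{-1/\beta}$. It is \textit{optimal for each equation} if the same is true of the infimum. The second property is stronger, and it cannot be checked on an example with constant coefficients. We will see that it holds up to a certain smoothness of the target. Past that point the cost is governed by the smoothness of the coefficients, and our bound is optimal in the first sense.

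\section{Heat equation with potential and drift}\label{sec:heat}
\subsection{The model}
\begin{assumption}\label{as:model}
(i) $\Omega\subset\R^d$ is a bounded connected open set with $C^2$ boundary, and $\omega\subset\Omega$ is open and non-empty; (ii) $a$ and $B$ are real and measurable on $\Omega\times(0,T)$ with $\|a\|_\infty\le M$ and $\|B\|_\infty\le N$.
\end{assumption}
All equations are solved in $L^2(0,T;H_1)\cap H^1(0,T;H_{-1})$, a subspace of $C([0,T];L^2(\Omega))$. Let $Lv=y(T)$, so that we wish to solve $Lv=y_1$. The adjoint operator is $(L^*\varphi_0)(t)=\varphi(T-t)|_\omega$, where $\varphi$ solves the adjoint equation, which we write forward in time,
\begin{equation}\label{eq:adjoint}
\varphi'+A\varphi+P(T-t)^*\varphi=0,\qquad\varphi(0)=\varphi_0,
\end{equation}
and $P^*\varphi=a\varphi-\dv(B\varphi)$. The regularization of \cite{tikhonov} with parameter $\alpha>0$ gives the control
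\begin{equation*}
v_\alpha(y_1)=\argmin_v\|Lv-y_1\|^2+\alpha\|v\|^2=L^*(\alpha I+LL^*)^{-1}y_1.
\end{equation*}

\subsection{Smoothness and regularization bias}
We measure the spatial smoothness of the coefficients as follows. No smoothness in time is required.
\begin{assumption}\label{as:smooth}
For some $r\ge0$ and $M_r<\infty$, we have $\|P(t)u\|_r\le M_r\|u\|_{r+1}$ for all $u\in H_{r+1}$ and almost all $t$.
\end{assumption}
For $r=0$ this follows from Assumption~\ref{as:model}. For $r>0$ it holds, for instance, if $a$ and $B$ have $\lceil r\rceil$ bounded derivatives in $x$ and vanish outside a fixed compact subset of $\Omega$.

\begin{proposition}\label{prop:bias}
Suppose that Assumptions~\ref{as:model} and \ref{as:smooth} hold, and let $s>0$. Then for all sufficiently small $\alpha$
\begin{equation*}
\sup_{\|y_1\|_s\le1}\|Lv_\alpha(y_1)-y_1\|\le C|\log\alpha|^{-\beta},\qquad\beta=s\wedge(r+2),
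\end{equation*}
uniformly over the coefficients satisfying these assumptions.
\end{proposition}
For bounded coefficients and targets in $H_2$, the penalized states therefore converge at the rate $|\log\alpha|^{-2}$. A cost of order $\exp(C/\eps)$ would only give $|\log\alpha|^{-1}$.

\subsection{Optimal cost}
Put
\begin{equation*}
\kappa=1+\frac1T+M^{2/3}+N^2,\qquad S(u)=\|\Delta u\|+N\|\nabla u\|+M\|u\|.
\end{equation*}
Our main result is explicit in the time horizon, the coefficients, and the target.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{as:model} holds. There is a constant $C$, depending only on $\Omega$ and $\omega$, such that for all $y_1\in H_2$ and $\eps>0$
\begin{equation*}
\Cc(y_1,\eps)\le\exp\left\{C\left(\kappa+\sqrt{\frac{S(y_1)}{\eps}}\right)\right\}\|y_1\|.
\end{equation*}
Moreover, let $E\subset H_2$ be a finite-dimensional subspace and $S_E=\max\{S(u):u\in E,\|u\|\le1\}$. Then one can require in addition that $y(T)-y_1$ be orthogonal to $E$, provided that $\kappa$ is replaced by $\kappa+\sqrt{S_E}$.
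\end{theorem}
For $B=0$, the bound of \cite{fcz} has the exponent $C(\kappa+TM+S(y_1)/\eps)$. Theorem~\ref{thm:main} replaces the last term by its square root and removes the term $TM$. The second statement covers what they call finite-approximate controllability.

The next result treats targets of arbitrary smoothness and provides the lower bound.
\begin{theorem}\label{thm:order}
Suppose that Assumption~\ref{as:model} holds, and let $s>0$. For all sufficiently small $\eps$, uniformly over the coefficients:
\begin{enumerate}
\item[(i)] under Assumption~\ref{as:smooth}, $\log\Cc_s(\eps)\le C\eps^{-1/\beta}$ with $\beta=s\wedge(r+2)$;
\item[(ii)] if $\Omega\setminus\bar\omega\ne\emptyset$, then $\log\Cc_s(\eps)\ge c\eps^{-1/s}$.
\end{enumerate}
Statement (ii) remains true if $\Delta y$ in Eq.~\ref{eq:model} is replaced by $\dv(\sigma\nabla y)$, where $\sigma(x,t)$ is any bounded, measurable, and uniformly elliptic matrix. The constants then also depend on the upper and lower bounds on $\sigma$.
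\end{theorem}
Taking $r=0$, we see that for $s\le2$ the quantity $\log\Cc_s(\eps)$ is of exact order $\eps^{-1/s}$ for each equation with bounded coefficients. For $s>r+2$ the two statements no longer match. The following theorem shows that in the worst case it is the upper bound that is correct.

\begin{theorem}\label{thm:saturation}
Suppose that Assumption~\ref{as:model} (i) holds, that $B=0$, and that $y_1\in H_2$ does not vanish almost everywhere on $\Omega\setminus\bar\omega$.
\begin{enumerate}
\item[(i)] There are $c,C>0$, depending only on $\Omega,\omega$, and $y_1$, such that for every $M>0$ and all sufficiently small $\eps$
\begin{equation*}
c\sqrt{M/\eps}\le\sup_{\|a\|_\infty\le M}\log\Cc(y_1,\eps)\le C\sqrt{M/\eps}.
\end{equation*}
\item[(ii)] If $y_1\in H_\infty$ and $a(x)=\sum_{k\ge1}k^{-2}\cos(2^kx_1)$, then for all sufficiently small $\eps$
\begin{equation*}
\log\Cc(y_1,\eps)\ge\frac{c}{\sqrt\eps\,|\log\eps|}.
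\end{equation*}
\item[(iii)] If $y_1\in H_\infty$, $r\ge0$, and $M,M_r>0$, then for all sufficiently small $\eps$
\begin{equation*}
\sup_a\log\Cc(y_1,\eps)\ge c\eps^{-1/(r+2)},
\end{equation*}
where the supremum is over the potentials satisfying Assumptions~\ref{as:model} and \ref{as:smooth}.
\end{enumerate}
\end{theorem}
By (i), the term $M\|y_1\|$ in $S(y_1)$ enters Theorem~\ref{thm:main} with the right power of $M$. By (iii) and Theorem~\ref{thm:order} (ii), the exponent $1/\beta$ is optimal for the class for all $s$ and $r$. To appreciate (ii), let $y_1$ be the first Dirichlet eigenfunction. Without a potential it lies on a trajectory of the heat equation, so it can be reached exactly and its cost is bounded. A single continuous potential that does not depend on time makes it almost as expensive as the worst target in $H_2$.

\section{Semilinear equations and recovery of initial states}\label{sec:other}
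\subsection{Semilinear equations}
Consider the equation
\begin{equation}\label{eq:semilinear}
\partial_ty-\Delta y+f(y,\nabla y)=v\one_\omega,\qquad y|_{\partial\Omega}=0,\qquad y(0)=y_0.
\end{equation}
\begin{assumption}\label{as:f}
The function $f:\R\times\R^d\to\R$ satisfies $f(0,0)=0$ and $|f(u,p)-f(u',p')|\le M|u-u'|+N|p-p'|$.
\end{assumption}
Since the regularization parameter can be chosen from $M$ and $N$ without knowing the coefficients, the linear bound carries over.
\begin{theorem}\label{thm:semilinear}
Suppose that Assumptions~\ref{as:model} (i) and \ref{as:f} hold. For all $y_0\in L^2(\Omega)$, $y_1\in H_2$, and $\eps>0$, there is a control such that the solution of Eq.~\ref{eq:semilinear} satisfies $\|y(T)-y_1\|\le\eps$ and
\begin{equation*}
\|v\|\le\exp\left\{C\left(\kappa+\sqrt{\frac{S(y_1)}{\eps}}\right)\right\}\left(\|y_1\|+e^{(M+N^2)T}\|y_0\|\right),
\end{equation*}
where $C$ depends only on $\Omega$ and $\omega$.
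\end{theorem}

\subsection{Recovery of initial states}
Suppose that we observe on $\omega\times(0,T)$ the solution of
\begin{equation}\label{eq:inverse}
\partial_t\varphi-\Delta\varphi-\dv(B\varphi)+a\varphi=0,\qquad\varphi|_{\partial\Omega}=0,\qquad\varphi(0)=\varphi_0,
\end{equation}
with an error of size $\delta$, and that we wish to recover $\varphi_0$. The attainable accuracy over the unit ball of $H_s$ is described by the modulus of stability
\begin{equation*}
\varpi_s(\delta)=\sup\left\{\|\varphi_0\|:\;\|\varphi_0\|_s\le1,\;\|\varphi\|_{L^2(\omega\times(0,T))}\le\delta\right\}.
\end{equation*}
\begin{theorem}\label{thm:inverse}
Suppose that Assumption~\ref{as:model} holds and $\Omega\setminus\bar\omega\ne\emptyset$. Then for every $s>0$ and all sufficiently small $\delta$
\begin{equation*}
c|\log\delta|^{-s}\le\varpi_s(\delta)\le C|\log\delta|^{-s},
\end{equation*}
uniformly over the coefficients.
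\end{theorem}
For $B=0$, upper bounds of this type go back to \cite{phung2004}. The theorem allows for a bounded drift and shows that the rate is exact for each equation. Note that there is no saturation here. The error created by the coefficients is a small multiple of $\|\varphi_0\|$, which is the quantity being estimated, so it can be absorbed.

\section{Conclusions}\label{sec:conclusion}
Bounded time-dependent lower-order terms do not change the order of the logarithm of the cost of approximate controllability for targets with at most two derivatives. In particular, the bound $\exp(C/\sqrt\eps)$ holds for all such equations and for their semilinear counterparts. For smoother targets the lower-order terms do matter, and in the worst case the control benefits from exactly two more derivatives than the coefficients have.

Our bounds identify the exponents but not the constants in front of them. The upper bound uses the control region only through an observability inequality with the constant $e^{C/\tau}$ on time intervals of length $\tau$. It applies in the same way to other boundary conditions, to time-independent diffusion matrices, and to systems, whenever Assumption~\ref{as:abstract} and such an inequality hold.

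\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand\thesection{A.\arabic{section}}

\begin{center}
{\LARGE\textbf{APPENDIX}}
\end{center}

\section{Convexity and observability on short time intervals}
The proof of Eq.~\ref{eq:intro} uses only the following structure, which is implied by Assumption~\ref{as:model}. The spaces $H_s$ are defined from $A$ as before.
\begin{assumption}\label{as:abstract}
$A$ is a positive self-adjoint operator with compact inverse on a real Hilbert space $\Hc$. The operators $P(t):H_1\to\Hc$ are strongly measurable in $t$ and satisfy $\|P(t)u\|\le M\|u\|+N\|u\|_1$.
\end{assumption}
Put $\mu_0=1\vee T^{-1}\vee6M^{2/3}\vee600N^2$, so that $\mu_0\le600\kappa$. For $\mu\ge\mu_0$ we have
\begin{equation}\label{eq:mu}
M\le\frac{\mu^{3/2}}{14},\qquad N\le\frac{\mu^{1/2}}{24},\qquad M+\frac{N\mu}{2}\le\frac{\mu^2}{8}.
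\end{equation}
We abbreviate $P_t=P(T-t)$. If $\varphi$ solves Eq.~\ref{eq:adjoint} and $z$ belongs to $L^2(H_1)\cap H^1(H_{-1})$ on some time interval, then on that interval
\begin{equation}\label{eq:test}
\frac{\dx}{\dx t}\langle\varphi,z\rangle=\langle\varphi,z'-Az-P_tz\rangle.
\end{equation}

\begin{proposition}\label{prop:convex}
Suppose that Assumption~\ref{as:abstract} holds and $\mu\ge\mu_0$. Then every solution of Eq.~\ref{eq:adjoint} satisfies
\begin{equation*}
\|\varphi(t)\|\le2e^{-\mu^2t}\left(\|\varphi_0\|+e^{3\mu/2}\|\varphi(1/\mu)\|\right),\qquad0\le t\le1/\mu.
\end{equation*}
\end{proposition}
\begin{proof}
Put $\tau=1/\mu$, $\psi(t)=\mu^2t+\mu^3t^2/2$, and $W=\max_{[0,\tau]}e^{\psi}\|\varphi\|$. Fix $t_0\in(0,\tau)$ and a unit vector $h\in\Hc$. Let $\xi=\psi'(t_0)\le2\mu^2$. Write $h=h_++h_-$, where $h_+$ is the component of $h$ in the eigenspaces of $A$ with eigenvalues larger than $\xi$, and put
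\begin{equation*}
z(t)=e^{(t-t_0)A}h_+\ \text{ for }t<t_0,\qquad z(t)=e^{(t-t_0)A}h_-\ \text{ for }t>t_0.
\end{equation*}
On both intervals $z'=Az$. Integrating Eq.~\ref{eq:test} over each of them and adding,
\begin{equation}\label{eq:split}
\begin{aligned}
\langle\varphi(t_0),h\rangle&=\langle\varphi_0,z(0)\rangle+\langle\varphi(\tau),z(\tau)\rangle\\
&\qquad-\int_0^{t_0}\langle\varphi,P_tz\rangle\dx t+\int_{t_0}^\tau\langle\varphi,P_tz\rangle\dx t.
\end{aligned}
\end{equation}
For $\lambda>\xi$ and $u>0$ we have $\lambda^{1/2}e^{-u(\lambda-\xi)}\le\xi^{1/2}+(2eu)^{-1/2}$. By the spectral theorem, for all $t\ne t_0$
\begin{equation*}
\|z(t)\|\le e^{\xi(t-t_0)},\qquad\|z(t)\|_1\le\left(\sqrt2\mu+\tfrac12|t-t_0|^{-1/2}\right)e^{\xi(t-t_0)}.
\end{equation*}
Moreover, $\psi(t_0)+\xi(t-t_0)=\psi(t)-\mu^3(t-t_0)^2/2$. Multiplying Eq.~\ref{eq:split} by $e^{\psi(t_0)}$ and taking the supremum over $h$ and $t_0$, we obtain
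\begin{equation*}
W\le\|\varphi_0\|+e^{\psi(\tau)}\|\varphi(\tau)\|+W\int_\R e^{-\mu^3u^2/2}\left(M+\sqrt2N\mu+\frac{N}{2|u|^{1/2}}\right)\dx u.
\end{equation*}
By Eq.~\ref{eq:mu}, the integral is
\begin{equation*}
\frac{\sqrt{2\pi}M}{\mu^{3/2}}+\frac{2\sqrt\pi N}{\mu^{1/2}}+\frac{2^{1/4}\Gamma(1/4)N}{2\mu^{3/4}}\le\frac{3M}{\mu^{3/2}}+\frac{6N}{\mu^{1/2}}\le\frac12.
\end{equation*}
The result follows because $\psi(t)\ge\mu^2t$ and $\psi(\tau)=3\mu/2$.
\end{proof}

The second tool is the observability inequality of \cite{dfgz}, Section 2, applied on the time interval $(0,\tau)$.
\begin{proposition}\label{prop:obs}
Suppose that Assumption~\ref{as:model} holds. There is a constant $C$, depending only on $\Omega$ and $\omega$, such that for all $\tau\in(0,T]$ every solution of Eq.~\ref{eq:adjoint} satisfies
\begin{equation*}
\|\varphi(\tau)\|\le\exp\left\{C\left(1+\frac1\tau+\tau M+M^{2/3}+(1+\tau)N^2\right)\right\}\|\varphi\|_{L^2(\omega\times(0,\tau))}.
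\end{equation*}
\end{proposition}

\section{General parabolic problems}
\subsection{Upper bounds}
For given $\mu$, let $\Pi$ be the orthogonal projection on the eigenspaces of $A$ with eigenvalues at most $\mu^2/4$.
\begin{theorem}\label{thm:general}
Suppose that Assumption~\ref{as:abstract} holds and $\mu\ge\mu_0$. Then for all $y_1,\varphi_0\in\Hc$
\begin{equation*}
|\langle\varphi_0,y_1\rangle|\le\eta\|\varphi_0\|+2e^{3\mu/2}\|y_1\|\|\varphi(1/\mu)\|,\qquad\eta=\|y_1-\Pi y_1\|+\frac{4R}{\mu^2},
\end{equation*}
where $R=M\|\Pi y_1\|+N\|\Pi y_1\|_1$. If Assumption~\ref{as:smooth} holds and $\mu\ge2M_r$, then $R$ may be replaced by $R\wedge R_r$, where $R_r=(2/\mu)^rM_r\|\Pi y_1\|_{r+1}$.
\end{theorem}
\begin{proof}
Let $z$ solve the linear ordinary differential equation
\begin{equation*}
z'=Az+\Pi P_tz,\qquad z(0)=\Pi y_1,
\end{equation*}
in the range of $\Pi$. Consider on this range the seminorms
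\begin{equation*}
p_1(u)=\|u\|,\qquad p_2(u)=M\|u\|+N\|u\|_1,\qquad p_3(u)=\|u\|_{r+1},
\end{equation*}
the last one only under the additional hypotheses. Each of them satisfies $p_i(Au)\le\mu^2p_i(u)/4$. By Eq.~\ref{eq:mu}, $p_2\le\mu^2p_1/8$. Since $\|P_tu\|\le p_2(u)$, it follows that $p_i(\Pi P_tu)\le\mu^2p_i(u)/8$ for $i=1,2$. Also
\begin{equation*}
p_3(\Pi P_tu)\le\frac\mu2\|P_tu\|_r\le\frac{\mu M_r}{2}p_3(u)\le\frac{\mu^2}{4}p_3(u).
\end{equation*}
By Gronwall's inequality, $p_i(z(t))\le e^{\mu^2t/2}p_i(\Pi y_1)$. The residual $(I-\Pi)P_tz$ is bounded in norm by $p_2(z)$, and under the additional hypotheses also by $(2/\mu)^rM_rp_3(z)$. Therefore, with either choice of $R$,
\begin{equation*}
\|z(1/\mu)\|\le e^{\mu/2}\|y_1\|,\qquad\|(I-\Pi)P_tz(t)\|\le Re^{\mu^2t/2}.
\end{equation*}
By Eq.~\ref{eq:test},
\begin{equation*}
\langle\varphi_0,\Pi y_1\rangle=\langle\varphi(1/\mu),z(1/\mu)\rangle+\int_0^{1/\mu}\langle\varphi,(I-\Pi)P_tz\rangle\dx t.
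\end{equation*}
Proposition~\ref{prop:convex} and $\int_0^\infty2e^{-\mu^2t/2}\dx t=4/\mu^2$ now give
\begin{equation*}
|\langle\varphi_0,\Pi y_1\rangle|\le e^{\mu/2}\|y_1\|\|\varphi(1/\mu)\|+\frac{4R}{\mu^2}\left(\|\varphi_0\|+e^{3\mu/2}\|\varphi(1/\mu)\|\right).
\end{equation*}
To conclude, use $4R/\mu^2\le\|y_1\|/2$ in the last term and add $|\langle\varphi_0,y_1-\Pi y_1\rangle|\le\|\varphi_0\|\|y_1-\Pi y_1\|$.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}
In this subsection $\Delta y$ in Eq.~\ref{eq:model} is replaced by $\dv(\sigma\nabla y)$, where $\sigma\xi\cdot\xi\ge\underline\sigma|\xi|^2$ and $|\sigma\xi|\le\bar\sigma|\xi|$ for all $\xi\in\R^d$, with $\underline\sigma>0$. The adjoint equation is $\langle\varphi',u\rangle+b_t(u,\varphi)=0$ for all $u\in H_1$, where
\begin{equation*}
b_t(u,w)=\int_\Omega\sigma\nabla u\cdot\nabla w+(B\cdot\nabla u+au)w\,\dx x
\end{equation*}
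and the coefficients are evaluated at time $T-t$. With $K=M+N^2/(2\underline\sigma)$,
\begin{equation}\label{eq:coercive}
b_t(u,u)\ge\frac{\underline\sigma}{2}\|\nabla u\|^2-K\|u\|^2.
\end{equation}
Lower bounds on the cost come from adjoint states that are hard to observe. Indeed, if $\|Lv-y_1\|\le\eps$ and $\|\varphi_0\|\le1$, then
\begin{equation}\label{eq:dual}
\|v\|\|L^*\varphi_0\|\ge\langle\varphi_0,Lv\rangle\ge\langle\varphi_0,y_1\rangle-\eps.
\end{equation}

\begin{theorem}\label{thm:hidden}
Suppose that Assumption~\ref{as:model} holds and $\Omega\setminus\bar\omega\ne\emptyset$. For every integer $n\ge1/T$, there is $\varphi_0\in C_c^\infty(\Omega)$ such that
\begin{equation*}
\|\varphi_0\|=1,\qquad\|\varphi_0\|_s\le C_sn^s\ \text{ for all }s\ge0,\qquad\|L^*\varphi_0\|\le Ce^{-cn}.
\end{equation*}
The constants do not depend on $n$, and they depend on the coefficients only through $\underline\sigma,\bar\sigma,M,N$.
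\end{theorem}
\begin{proof}
Fix a closed cube $D\subset\Omega\setminus\bar\omega$ and a non-zero smooth function supported in its interior. Divide $D$ into $n^d$ equal cubes, and let $F$ be the span of the $n^d$ rescaled copies of this function in the small cubes. The copies have disjoint supports, so for every integer $j\ge0$ the ratio $\|A^ju\|/\|u\|$ on $F$ is a constant multiple of $n^{2j}$. By interpolation, $\|u\|_s\le C_sn^s\|u\|$ on $F$.

By Lemma~\ref{lem:volume} with $k=n^d$ and $\tau=1/n$, there is a unit vector $\varphi_0\in F$ with $\|\varphi(1/n)\|\le e^{KT-cn}$. For $t\ge1/n$, Eq.~\ref{eq:coercive} gives $\|\varphi(t)\|\le e^{KT}\|\varphi(1/n)\|$. For $t\le1/n$, Lemma~\ref{lem:gaffney} (i) gives $\|\varphi(t)\|_{L^2(\omega)}\le Ce^{-cn}$. Integrating in time proves the last claim.
\end{proof}

\section{Heat equation, semilinear equations, and initial states}
\subsection{Heat equation}
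By Eq.~\ref{eq:mu}, the exponent in Proposition~\ref{prop:obs} with $\tau=1/\mu$ is at most a constant multiple of $\mu$. Together with Theorem~\ref{thm:general}, this yields a constant $C_1$, depending only on $\Omega$ and $\omega$, such that for all $\mu\ge\mu_0$
\begin{equation}\label{eq:key}
\begin{aligned}
\|\varphi(1/\mu)\|&\le e^{C_1\mu}\|L^*\varphi_0\|,\\
|\langle\varphi_0,y_1\rangle|&\le\eta\|\varphi_0\|+e^{C_1\mu}\|y_1\|\|L^*\varphi_0\|.
\end{aligned}
\end{equation}
Note that $\|y_1-\Pi y_1\|\le(2/\mu)^s\|y_1\|_s$. In particular,
\begin{equation}\label{eq:eta}
\eta\le4\mu^{-2}S(y_1),\qquad y_1\in H_2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement is the case $E=\{0\}$ of the second. Put
\begin{equation*}
\mu=\mu_0\vee\sqrt{10S(y_1)/\eps}\vee\sqrt{10S_E},\qquad\alpha=\lambda_1^2\mu^{-4}e^{-2C_1\mu},
\end{equation*}
and let $Q=\alpha(\alpha I+LL^*)^{-1}$, so that $Qu=u-Lv_\alpha(u)$ and $\|Q\|\le1$. By Eqs.~\ref{eq:key} and \ref{eq:eta} and Lemma~\ref{lem:tikhonov}, for every $u\in H_2$
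\begin{equation*}
\|Qu\|^2\le16\mu^{-4}S(u)^2+\lambda_1^2\mu^{-4}\|u\|^2\le25\mu^{-4}S(u)^2.
\end{equation*}
Hence $\|Qy_1\|\le\eps/2$, and $\|Qu\|\le\|u\|/2$ for $u\in E$. Let $\pi$ be the orthogonal projection on $E$. The map $u\mapsto\pi Q(y_1+u)$ is a contraction of $E$, and its fixed point satisfies
\begin{equation*}
\|u\|\le\|Q(y_1+u)\|\le\|Qy_1\|+\|u\|/2.
\end{equation*}
So both $\|u\|$ and $\|Q(y_1+u)\|$ are at most $2\|Qy_1\|$. For the control $v=v_\alpha(y_1+u)$, the error
\begin{equation*}
Lv-y_1=u-Q(y_1+u)=-(I-\pi)Q(y_1+u)
\end{equation*}
is orthogonal to $E$ and has norm at most $\eps$. Comparing $v$ with the zero control in the definition of $v_\alpha$, we get $\|v\|\le\alpha^{-1/2}\|y_1+u\|\le3\alpha^{-1/2}\|y_1\|\le e^{C\mu}\|y_1\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bias} and Theorem~\ref{thm:order}]
Let $\|y_1\|_s\le1$ and $\mu\ge\mu_0\vee2M_r$. Then $\|\Pi y_1\|_{r+1}\le C\mu^{(r+1-s)\vee0}$. The second choice of $R$ in Theorem~\ref{thm:general} gives
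\begin{equation*}
\eta\le C\mu^{-s}+C\mu^{-r-2}\mu^{(r+1-s)\vee0}\le C_2\mu^{-\beta}.
\end{equation*}
By Eq.~\ref{eq:key} and Lemma~\ref{lem:tikhonov},
\begin{equation*}
\|Lv_\alpha-y_1\|^2+\alpha\|v_\alpha\|^2\le C_2^2\mu^{-2\beta}+\alpha\lambda_1^{-s}e^{2C_1\mu}.
\end{equation*}
Taking $\mu=|\log\alpha|/(4C_1)$ proves the proposition. Taking $\mu=(2C_2/\eps)^{1/\beta}$, and $\alpha$ such that the two terms on the right are equal, gives $\Cc(y_1,\eps)\le Ce^{C_1\mu}$. This proves (i).

For (ii), let $n=\lfloor(2C_s\eps)^{-1/s}\rfloor$, take $\varphi_0$ from Theorem~\ref{thm:hidden}, and put $y_1=\varphi_0/(C_sn^s)$. Then $\|y_1\|_s\le1$ and $\langle\varphi_0,y_1\rangle\ge2\eps$. By Eq.~\ref{eq:dual}, $\Cc(y_1,\eps)\ge C^{-1}\eps e^{cn}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saturation}]
We start with the upper bound in (i). Since $y_1\in H_2$, we have $\mu^2\|y_1-\Pi y_1\|\le4\|(I-\Pi)Ay_1\|\to0$. So $\eta\le5M\|y_1\|\mu^{-2}$ for large $\mu$. Take $\mu=\sqrt{10M\|y_1\|/\eps}$. By Eq.~\ref{eq:key} and Lemma~\ref{lem:tikhonov}, $\Cc(y_1,\eps)\le\sqrt2e^{C_1\mu}\|y_1\|$ for small $\eps$.

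For the lower bounds, choose $g\in C_c^\infty(\Omega\setminus\bar\omega)$ with $\|g\|=1$ and $b=\langle g,y_1\rangle>0$. We use $\rho$, $h$, and $\varphi_0$ from Lemma~\ref{lem:packet}. By Eq.~\ref{eq:dual},
\begin{equation}\label{eq:criterion}
\langle\varphi_0,y_1\rangle\ge2\eps\quad\Longrightarrow\quad\log\Cc(y_1,\eps)\ge\frac{\rho\nu}{9}-|\log\eps|-C.
\end{equation}

(i) Take $a=M\cos(\nu x_1)$ and $J=1$. By the Riemann--Lebesgue lemma, $\langle h,ay_1\rangle\to Mb/2$ and $\langle h,Ay_1\rangle\to0$ as $\nu\to\infty$. Therefore $\langle\varphi_0,y_1\rangle\ge Mb/(4\nu^2)$ for large $\nu$, and Eq.~\ref{eq:criterion} applies with $\nu=\sqrt{Mb/(8\eps)}$.

(ii) Take $\nu=2^k$ and $J=2$. The function $gy_1$ is smooth and compactly supported, and $|2^l\pm\nu|\ge\nu/2$ for $l\ne k$. Integrating by parts in each term of the series, we get $\langle h,ay_1\rangle=b/(2k^2)+O(\nu^{-1})$. Therefore $\langle\varphi_0,y_1\rangle\ge b/(4k^24^k)$ for large $k$. Let $k$ be the largest integer for which this is at least $2\eps$. Then $k=O(|\log\eps|)$ and $2^k\ge c\eps^{-1/2}/|\log\eps|$, and Eq.~\ref{eq:criterion} applies.

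(iii) Take $a=\theta\nu^{-r}\chi\cos(\nu x_1)$, where $\chi\in C_c^\infty(\Omega)$ equals one on $\supp g$. By Lemma~\ref{lem:multiplier}, for a small fixed $\theta>0$ this potential satisfies both assumptions for all $\nu\ge1$. With $2J>r+2$, Lemma~\ref{lem:packet} gives $\nu^{r+2}\langle\varphi_0,y_1\rangle\to\theta b/2$. So Eq.~\ref{eq:criterion} applies with $\nu=(\theta b/(8\eps))^{1/(r+2)}$.
\end{proof}

\subsection{Semilinear equations}
\begin{proof}[Proof of Theorem~\ref{thm:semilinear}]
We follow the fixed point scheme of \cite{fpz} and \cite{zuazua1999}, with the regularized control in the linear step. We may assume that $y_0$ and $y_1$ are not both zero. Suppose first that $f\in C^1$. For $w\in X=L^2(0,T;H_1)$, put
\begin{equation*}
a_w=\int_0^1\partial_uf(\theta w,\theta\nabla w)\dx\theta,\qquad B_w=\int_0^1\nabla_pf(\theta w,\theta\nabla w)\dx\theta.
\end{equation*}
These coefficients satisfy Assumption~\ref{as:model} (ii), and $f(w,\nabla w)=a_ww+B_w\cdot\nabla w$. The linear equation with these coefficients and the initial state $y_0$ has the final state $L_wv+u_w$, where $u_w$ does not depend on $v$. By duality and the energy estimate,
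\begin{equation*}
|\langle\varphi_0,u_w\rangle|=|\langle\varphi(T),y_0\rangle|\le e^{(M+N^2)T}\|y_0\|\|\varphi(1/\mu)\|.
\end{equation*}
Let $\mu=\mu_0\vee\sqrt{8S(y_1)/\eps}$ and $\Theta=e^{C_1\mu}(\|y_1\|+e^{(M+N^2)T}\|y_0\|)$. By Eqs.~\ref{eq:key} and \ref{eq:eta},
\begin{equation*}
|\langle\varphi_0,y_1-u_w\rangle|\le\frac\eps2\|\varphi_0\|+\Theta\|L_w^*\varphi_0\|.
\end{equation*}
Fix $\alpha=\eps^2/(4\Theta^2)$, which does not depend on $w$. Let $v_w=L_w^*(\alpha I+L_wL_w^*)^{-1}(y_1-u_w)$, and let $\Phi(w)\in X$ be the corresponding state. By Lemma~\ref{lem:tikhonov},
\begin{equation}\label{eq:fixed}
\|\Phi(w)(T)-y_1\|\le\eps/\sqrt2,\qquad\|v_w\|\le\sqrt2\Theta.
\end{equation}

Suppose that $w$ ranges over $X$ and $v$ over a bounded set, and let $y$ be the state. By the energy estimate, $v\one_\omega-a_wy-B_w\cdot\nabla y$ is bounded in $L^2(\Omega\times(0,T))$. Hence $y-e^{-tA}y_0$ is bounded in $L^2(0,T;H_2)\cap H^1(0,T;L^2(\Omega))$, and by the Aubin--Lions lemma $y$ stays in a compact subset of $X$. In particular, $\Phi(X)$ is relatively compact.

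Next, let $w_n\to w$ in $X$. The coefficients converge in measure and are uniformly bounded, so $(a_{w_n}-a_w)y+(B_{w_n}-B_w)\cdot\nabla y\to0$ in $L^2(\Omega\times(0,T))$, uniformly for $y$ in compact subsets of $X$. By the energy estimate, the states converge in $X\cap C([0,T];L^2(\Omega))$, uniformly over bounded sets of controls. Hence $u_{w_n}\to u_w$ and $L_{w_n}\to L_w$ in the operator norm. It follows that $v_{w_n}\to v_w$ and $\Phi(w_n)\to\Phi(w)$. By Schauder's theorem $\Phi$ has a fixed point, which solves Eq.~\ref{eq:semilinear} and satisfies Eq.~\ref{eq:fixed}.

If $f$ is only Lipschitz, mollify it and subtract the value at the origin. This gives a function $\tilde f\in C^1$ that satisfies Assumption~\ref{as:f} with the same constants and has $\|\tilde f-f\|_\infty$ as small as we wish. Use the control constructed for $\tilde f$. By the energy estimate, the final states for $f$ and $\tilde f$ differ by at most $C\|\tilde f-f\|_\infty$, with $C$ independent of the control. This can be made smaller than $\eps-\eps/\sqrt2$.
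\end{proof}

\subsection{Recovery of initial states}
\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
After reversing time in the coefficients, Eq.~\ref{eq:inverse} becomes Eq.~\ref{eq:adjoint}, and the norm of the observation is $\|L^*\varphi_0\|$. Let $\varphi_0\ne0$ satisfy $\|\varphi_0\|_s\le1$ and $\|L^*\varphi_0\|\le\delta$. Apply Eq.~\ref{eq:key} with $y_1=\varphi_0$. By Eq.~\ref{eq:mu}, $\eta\le(2/\mu)^s+\|\varphi_0\|/2$, whence
\begin{equation*}
\|\varphi_0\|\le2(2/\mu)^s+2e^{C_1\mu}\delta.
\end{equation*}
The upper bound follows with $\mu=|\log\delta|/(2C_1)$. For the lower bound, use the function $\varphi_0/(C_sn^s)$ from Theorem~\ref{thm:hidden} with $n=\lceil C|\log\delta|\rceil$ and $C$ sufficiently large.
\end{proof}

\section{Technical lemmas}
The first lemma is the standard passage from a dual inequality to a bound on the regularized solution.
\begin{lemma}\label{lem:tikhonov}
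Suppose that $|\langle\varphi_0,y_1\rangle|\le\eta\|\varphi_0\|+\Theta\|L^*\varphi_0\|$ for all $\varphi_0$. Then $v_\alpha=v_\alpha(y_1)$ satisfies
\begin{equation*}
\|Lv_\alpha-y_1\|^2+\alpha\|v_\alpha\|^2\le\eta^2+\alpha\Theta^2.
\end{equation*}
In particular, if $\eta,\Theta>0$ and $\alpha=\eta^2/\Theta^2$, then $\|Lv_\alpha-y_1\|\le\sqrt2\eta$ and $\|v_\alpha\|\le\sqrt2\Theta$.
\end{lemma}
\begin{proof}
Let $\varphi_0=(\alpha I+LL^*)^{-1}y_1$, so that $v_\alpha=L^*\varphi_0$ and $y_1-Lv_\alpha=\alpha\varphi_0$. The left-hand side $V$ equals $\alpha\langle\varphi_0,y_1\rangle$. By the hypothesis and the Cauchy--Schwarz inequality, $V\le\eta\|Lv_\alpha-y_1\|+\alpha\Theta\|v_\alpha\|\le(\eta^2+\alpha\Theta^2)^{1/2}V^{1/2}$.
\end{proof}

The next two lemmas are the forms of the trace formula and of the Davies--Gaffney estimate that we need. Here $\varphi$ solves the adjoint equation of Section~\ref{sec:lower}.
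\begin{lemma}\label{lem:volume}
Let $F\subset L^2(\Omega)$ be a subspace of dimension $k$ and $\tau\in(0,T]$. There is a unit vector $\varphi_0\in F$ with $\|\varphi(\tau)\|\le\exp(K\tau-c\tau k^{2/d})$, where $c$ depends only on $\Omega$ and $\underline\sigma$.
\end{lemma}
\begin{proof}
Let $\varphi^1,\dots,\varphi^k$ be the solutions starting from an orthonormal basis of $F$, and let $G(t)$ be their Gram matrix. It is absolutely continuous, $G(0)=I$, and the smallest eigenvalue of $G(\tau)$ is the minimum of $\|\varphi(\tau)\|^2$ over unit vectors of $F$. We may assume that $G(\tau)$ is non-singular. Then so is $G(t)$ for $t\le\tau$, since a solution that vanishes at some time vanishes afterwards. The functions $u_i=\sum_j(G^{-1/2})_{ij}\varphi^j$ are orthonormal, and for almost all $t$
\begin{equation*}
\frac{\dx}{\dx t}\log\det G=\mathrm{tr}(G^{-1}G')=-2\sum_{i=1}^kb_t(u_i,u_i)\le2Kk-\underline\sigma\sum_{i=1}^k\lambda_i,
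\end{equation*}
by Eq.~\ref{eq:coercive} and Ky Fan's minimum principle. By Weyl's law, $\sum_{i\le k}\lambda_i\ge ck^{1+2/d}$. It remains to integrate and to note that the smallest eigenvalue of $G(\tau)$ is at most $(\det G(\tau))^{1/k}$.
\end{proof}

\begin{lemma}\label{lem:gaffney}
Let $\varphi_0$ be supported in a compact set $D$ with $\rho=\dist(D,\omega)>0$.
\begin{enumerate}
\item[(i)] There is $C_3$, depending only on $\underline\sigma,\bar\sigma,M,N$, such that
\begin{equation*}
\|\varphi(t)\|_{L^2(\omega)}\le\exp\left(C_3t-\frac{\rho^2}{4C_3t}\right)\|\varphi_0\|.
\end{equation*}
\item[(ii)] If $a=a(x)$ and $\|a\|_\infty\le M$, then for complex $\zeta\ne0$ with $|\arg\zeta|\le\pi/3$
\begin{equation*}
\|e^{-\zeta(A+a)}\varphi_0\|_{L^2(\omega)}\le\exp\left(M|\zeta|-\frac{\rho^2}{8|\zeta|}\right)\|\varphi_0\|.
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
For $\gamma>0$, put $w(x)=e^{\gamma\dist(x,D)}$, $Y=\|w\varphi\|$, and $Z=\|w\nabla\varphi\|$. Then $|\nabla w|\le\gamma w$, $Y(0)=\|\varphi_0\|$, and $\|\varphi\|_{L^2(\omega)}\le e^{-\gamma\rho}Y$. Testing the equation with $w^2\varphi$,
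\begin{equation*}
\frac12\frac{\dx}{\dx t}Y^2\le-\underline\sigma Z^2+(2\gamma\bar\sigma+N)ZY+(2\gamma N+M)Y^2\le C_3(1+\gamma^2)Y^2.
\end{equation*}
Statement (i) follows from Gronwall's inequality with $\gamma=\rho/(2C_3t)$. For (ii), let $\theta=\arg\zeta$ and $\varphi(t)=\exp(-te^{i\theta}(A+a))\varphi_0$. Testing with $w^2\bar\varphi$ and taking real parts,
\begin{equation*}
\frac12\frac{\dx}{\dx t}Y^2\le-Z^2\cos\theta+2\gamma ZY+MY^2\le(2\gamma^2+M)Y^2.
\end{equation*}
Now take $t=|\zeta|$ and $\gamma=\rho/(4t)$.
\end{proof}

The following lemma produces an oscillating adjoint state that is hard to observe, but that the potential couples to a smooth target.
\begin{lemma}\label{lem:packet}
Let $g\in C_c^\infty(\Omega\setminus\bar\omega)$ with $\|g\|=1$, and put $\rho=\dist(\supp g,\omega)$ and $h=g\cos(\nu x_1)$. Let $M>0$, let $J\ge1$ be an integer, and let $y_1\in H_{2J}$. There are constants $C$ and $\nu_0$ with the following property. If $\nu\ge\nu_0$, $B=0$, and $a=a(x)$ satisfies $\|a\|_\infty\le M$, then there is $\varphi_0$ with $\|\varphi_0\|\le1$, $\|L^*\varphi_0\|\le Ce^{-\rho\nu/9}$, and
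\begin{equation*}
\left|\nu^2\langle\varphi_0,y_1\rangle-\langle h,ay_1\rangle-\nu^{2-2J}\langle h,A^Jy_1\rangle\right|\le C\nu^{-1/2}\left(\|a\|_\infty+\nu^{2-2J}\right).
\end{equation*}
\end{lemma}
\begin{proof}
The operator $A_a=A+a$ is self-adjoint, with domain $H_2$ and spectrum in $[-M,\infty)$. Let $m=\lfloor\rho\nu/9\rfloor$, and for $0\le j\le J$ put
\begin{equation*}
q_j(u)=u^{m-j}e^{m(1-u)},\qquad h_j=q_j(\nu^{-2}A_a)h.
\end{equation*}
We take $\varphi_0=h_0$. For $u>0$,
\begin{equation*}
\log q_j(u)=(m-j)(\log u-u+1)+j(1-u)\le j.
\end{equation*}
For $-M\nu^{-2}\le u\le0$ and large $\nu$, we have $|q_j(u)|\le(M\nu^{-2})^{m-j}e^{2m}\le1$. Hence $\|h_j\|\le e^j$, and in particular $\|\varphi_0\|\le1$.

If $|u-1|\le m^{-1/2}\le1/2$, then $|\log q_j(u)|\le m(u-1)^2+j|u-1|\le(1+j)\sqrt m|u-1|$. Since $q_j$ is bounded, it follows that $|q_j(u)-1|\le C\sqrt m|u-1|$ on the whole spectrum of $\nu^{-2}A_a$. Direct differentiation gives $\|(A_a-\nu^2)h\|\le C\nu$, whence
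\begin{equation}\label{eq:close}
\|h_j-h\|\le C\sqrt m/\nu\le C\nu^{-1/2}.
\end{equation}
Next, $h_j=\nu^{-2}A_ah_{j+1}$, so that $\langle h_j,y\rangle=\nu^{-2}\langle h_{j+1},ay+Ay\rangle$ for $y\in H_2$. Applying this $J$ times,
\begin{equation*}
\nu^2\langle\varphi_0,y_1\rangle=\sum_{j=1}^J\nu^{2-2j}\langle h_j,aA^{j-1}y_1\rangle+\nu^{2-2J}\langle h_J,A^Jy_1\rangle.
\end{equation*}
The summands with $j\ge2$ are $O(\nu^{-2}\|a\|_\infty)$. Using Eq.~\ref{eq:close} in the two remaining terms proves the displayed inequality of the lemma.

It remains to bound the observation. The adjoint state is
\begin{equation*}
\varphi(t)=e^{-tA_a}\varphi_0=(e/\nu^2)^mA_a^me^{-\tau A_a}h,\qquad\tau=t+m/\nu^2,
\end{equation*}
and $\tau\le T+1$ for large $\nu$. On the circle $|\zeta-\tau|=\tau/2$ we have $|\arg\zeta|\le\pi/6$ and $|\zeta|\le3\tau/2$. By Cauchy's estimate for the $m$-th derivative of $\zeta\mapsto e^{-\zeta A_a}h$ and Lemma~\ref{lem:gaffney} (ii),
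\begin{equation*}
\|A_a^me^{-\tau A_a}h\|_{L^2(\omega)}\le Cm!\left(\frac2\tau\right)^me^{-\rho^2/(12\tau)}\le C\left(\frac{24m^2}{e\rho^2}\right)^m,
\end{equation*}
where we used $m!\le m^m$ and maximized over $\tau>0$. Since $m\le\rho\nu/9$, we conclude that $\|\varphi(t)\|_{L^2(\omega)}\le C(24/81)^m\le Ce^{-m}$ for all $t\in[0,T]$.
\end{proof}

\begin{lemma}\label{lem:multiplier}
Let $\chi\in C_c^\infty(\Omega)$ and $r\ge0$. Then $\|\chi\cos(\nu x_1)u\|_r\le C\nu^r\|u\|_r$ for all $\nu\ge1$ and $u\in H_r$.
\end{lemma}
\begin{proof}
Let $j\ge1\vee(r/2)$ be an integer and $u\in H_{2j}$. By interior elliptic regularity, $\|\chi u\|_{H^{2j}(\R^d)}\le C\|u\|_{2j}$. The function $w=\chi\cos(\nu x_1)u$ has compact support in $\Omega$, so it belongs to $H_{2j}$, and by Plancherel's theorem
\begin{equation*}
\|(A+\nu^2)^jw\|\le C\left(\nu^{2j}\|\chi u\|+\|\chi u\|_{H^{2j}(\R^d)}\right)\le C\|(A+\nu^2)^ju\|.
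\end{equation*}
Also $\|w\|\le C\|u\|$. Interpolating between these two bounds, we obtain for $u\in H_r$
\begin{equation*}
\|w\|_r\le\|(A+\nu^2)^{r/2}w\|\le C\|(A+\nu^2)^{r/2}u\|\le C(1+\nu^2/\lambda_1)^{r/2}\|u\|_r.\qedhere
\end{equation*}
\end{proof}

\end{document}
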